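\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\evol}{\mathrm{evol}}

\begin{document}

\title{On regularity of Lie groups of countable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

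\begin{abstract}
We prove that a Lie group modelled on the space $\R^\infty$ of finite sequences is regular in the sense of Milnor if and only if its Lie algebra is locally finite. Its identity component is then a direct limit of finite-dimensional Lie groups. This solves a problem posed by K.-H.~Neeb in 2006. We also show that local finiteness is automatic when the Lie algebra is locally solvable or, more generally, is built from finite-dimensional Lie algebras by extensions and directed unions. The existence of an exponential function is never assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The smallest infinite-dimensional complete locally convex space on which one usually models Lie groups is $\R^\infty=\bigcup_{n\geq1}\R^n$, with its finest locally convex topology. The basic example is the group $\GL(\infty,\R)=\bigcup_{n\geq1}\GL(n,\R)$. Direct limits of finite-dimensional Lie groups are by now well understood, see \cite{NRW}, \cite[\S47]{KM}, \cite{Gl}. In particular, H.~Gl\"ockner \cite{Gl} has shown that every countable direct limit of this kind is a Lie group which is \emph{regular} in the sense of J.~Milnor \cite{Mi}: the equation
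\begin{equation}
\label{ode}
\gamma(t)^{-1}\gamma'(t)=\xi(t),\qquad \gamma(0)=1,
\end{equation}
has a solution for every smooth curve $\xi$ in the Lie algebra, and this solution depends smoothly on $\xi$. The Lie algebras of these groups are exactly the \emph{locally finite} Lie algebras of at most countable dimension, i.e., those in which every finite subset generates a finite-dimensional subalgebra.

Much less is known about a Lie group $G$ which is merely assumed to be modelled on $\R^\infty$. The inverse function theorem and the existence theorem for differential equations both fail in this space, and it is not clear that $G$ has any nontrivial one-parameter subgroup. K.-H.~Neeb asked in \cite[Problem VII.1]{Ne} whether $G$ must be regular when its Lie algebra $\g$ is locally finite. The question is listed as open in the recent monograph \cite[Problem 12.4.1]{GN}. As far as we know, it was open even for abelian $\g$. It is a special case of Milnor's question whether all Lie groups with complete model space are regular. That question has now been answered in the negative by Z.~Han and F.~Saluta \cite{HS}, and their model spaces carry the finest locally convex topology. Some hypothesis on $\g$ is therefore needed.

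In this paper we answer Neeb's question affirmatively and show that his hypothesis is also necessary. Our main result, Theorem \ref{T-main}, states that a Lie group modelled on $\R^\infty$ is regular if and only if its Lie algebra is locally finite, and that in this case its identity component is a direct limit of finite-dimensional Lie groups. Regularity of such a group is thus a property of its Lie algebra alone. When this property fails, it fails badly: for a generic smooth curve $\xi$ in a suitable finite-dimensional subspace of $\g$, the differential equation in (\ref{ode}) has no solution on any interval (Proposition \ref{P-generic}).

We then go beyond locally finite Lie algebras. A finitely generated solvable Lie algebra can have infinite dimension, but we show that this cannot happen for the Lie algebra of a group modelled on $\R^\infty$. More generally, $G$ is regular whenever $\g$ is obtained from finite-dimensional Lie algebras by extensions and directed unions (Theorem \ref{T-elementary}). Apart from the smooth dependence on $\xi$ and the description as a direct limit, all of this holds for every model space whose compact subsets are finite dimensional, with no restriction on the dimension.

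It is instructive to compare our approach with the theorem of R.~Palais \cite{Pa} on finite-dimensional Lie algebras of vector fields, and with its version for locally convex manifolds in \cite{AN}. These results start from complete vector fields, which in our situation would be the one-parameter subgroups that we have to construct. We start instead from arbitrary smooth curves in $G$, which the charts provide. The logarithmic derivative of a compact piece of such a curve spans a finite-dimensional space. We integrate the subalgebra generated by this whole space, by adapting the classical proof that a smoothly arcwise connected subgroup of a Lie group is a Lie subgroup (\cite[Appendix 4]{KN}, cf.\ \cite{Ya}). A related phenomenon in algebraic geometry is the theorem of \cite{CRX} that an irreducible family of commuting automorphisms of an affine variety, containing the identity, generates an algebraic group.

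Sections \ref{section-2} and \ref{section-3} fix the notation and recall what we need on direct limit groups. In Section \ref{section-4} we prove an integrability criterion for finite-dimensional subalgebras, valid in every Lie group. Section \ref{section-5} contains the obstruction to solving (\ref{ode}). We combine the two in Section \ref{section-6} to obtain the main theorem, and we treat solvable and elementary Lie algebras in Section \ref{section-7}.

\section{Lie groups with thin model space}
\label{section-2}

\subsection{Model spaces}

Locally convex spaces are real and Hausdorff. Smooth maps, manifolds and Lie groups are understood as in \cite{Mi}, \cite{Ne}, with no completeness assumption on the model space. A complex Lie group is regarded as a real one. The space $\R^\infty$ always carries the finest locally convex topology.

\begin{definition}
A locally convex space is \emph{thin} if each of its compact subsets spans a finite-dimensional subspace.
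\hfill$\blacksquare$
\end{definition}

\begin{example}
(a) Any vector space with the finest locally convex topology is thin. Indeed, all linear forms are continuous, and some linear form is unbounded on any given infinite linearly independent set.

(b) A sequentially complete locally convex space of countable dimension is thin. Indeed, a closed, bounded, absolutely convex subset is the unit ball of a Banach space, whose dimension is finite by Baire's theorem.
\hfill$\blacksquare$
\end{example}

The next observation allows us to work with subspaces which are not known to be closed.

\begin{remark}
\label{R-thin}
Let $F$ be a linear subspace of a locally convex space $E$, and suppose that $E$ is thin or that $\dim F<\infty$. Let $w:M\to E$ be a smooth map on a finite-dimensional manifold, with $w(M)\subset F$. Near any compact subset of $M$, the map $w$ is a smooth map into a finite-dimensional subspace of $F$. Hence all derivatives of $w$ take values in the linear span of $w(M)$, and the composition of $w$ with any linear map from $F$ to a finite-dimensional space is smooth.
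\hfill$\blacksquare$
\end{remark}

\subsection{Logarithmic derivatives}

From now on, $G$ is a Lie group and $\g=T_1G$ is its Lie algebra, which we identify with the model space. For a smooth map $f:M\to G$ on a finite-dimensional manifold, $\delta f=f^{-1}df$ denotes the left logarithmic derivative. This is a $\g$-valued $1$-form on $M$, which we view as a curve in $\g$ if $M$ is an interval.

The following identities hold in every Lie group, see \cite[Section II]{Ne}. Here $f,f_1,f_2:M\to G$ and $w:M\to\g$ are smooth, $\theta=\delta f$, and $X,Y$ are vector fields on $M$:
\begin{gather}
\delta(f_1f_2)=\Ad(f_2^{-1})\,\delta f_1+\delta f_2, \label{product}\\
d(\Ad(f)w)=\Ad(f)\big(dw+[\theta,w]\big), \label{dAd}\\
X\theta(Y)-Y\theta(X)=\theta([X,Y])-[\theta(X),\theta(Y)]. \label{MC}
\end{gather}
Moreover, if $M$ is connected, then $f$ is determined by $\delta f$ and by its value at one point. We refer to this fact as \emph{uniqueness}.

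\begin{lemma}
\label{L-factor}
Let $H$ be a finite-dimensional Lie group whose Lie algebra is a subalgebra $\h\subset\g$. Let $B\subset\R^m$ be a convex open neighbourhood of $0$, and let $f:B\to G$ be a smooth map such that $f(0)=1$ and $\delta f$ takes values in $\h$.

{\rm (a)} There is a smooth map $\sigma:B\to H$ with $\sigma(0)=1$ and $\delta\sigma=\delta f$.

{\rm (b)} If a smooth homomorphism $\iota:H\to G$ induces the inclusion $\h\subset\g$, then $f=\iota\circ\sigma$.
\end{lemma}

\begin{proof}
By (\ref{MC}), $\delta f$ is a smooth $\h$-valued solution of the Maurer--Cartan equation on a simply connected manifold. Thus (a) is the classical theorem of Cartan and Darboux for $H$, see \cite[Chapter 3]{Sh}. Part (b) follows by uniqueness.
\end{proof}

\begin{definition}
The group $G$ is \emph{semiregular} if for every $\xi\in C^\infty([0,1],\g)$ there is a smooth curve $\gamma:[0,1]\to G$ with $\gamma(0)=1$ and $\delta\gamma=\xi$. It is \emph{regular} if, in addition, the map
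\[\evol:C^\infty([0,1],\g)\to G,\quad \xi\mapsto\gamma(1),\]
is smooth.
\hfill$\blacksquare$
\end{definition}

Both properties depend only on the identity component $G^0$. A semiregular group has an exponential function, obtained from the constant curves $\xi$.

\section{Background on direct limit groups}
\label{section-3}

We use two results of Gl\"ockner.

\begin{lemma}[{\cite[Lemmas 1.7 and 1.9]{Gl}}]
\label{L-smooth}
Let $U\subset\R^\infty$ be open. A map from $U$ to a manifold is smooth if and only if its restriction to $U\cap\R^m$ is smooth for every $m$.
\end{lemma}

\begin{proposition}[{\cite[Theorems 3.1, 4.3 and 8.1]{Gl}}]
\label{P-limit}
Let $G_1\subset G_2\subset\cdots$ be connected finite-dimensional Lie groups, the inclusions being smooth homomorphisms. The union $K=\bigcup_nG_n$ has a Lie group structure such that a map from $K$ to a manifold is smooth if and only if its restriction to every $G_n$ is smooth. The Lie algebra of $K$ is $\bigcup_n\Lie\,G_n$ with the finest locally convex topology, and $K$ is regular.
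\end{proposition}

We write $K=\varinjlim G_n$. By \cite[Theorem 5.1]{Gl}, every locally finite Lie algebra of countable dimension is the Lie algebra of such a group.

Suppose that $G$ is simply connected and modelled on $\R^\infty$, and that $\g$ is locally finite. Choose $K$ as above with Lie algebra $\g$. Since $K$ is regular, there is a smooth homomorphism $G\to K$ with bijective differential. The next example shows why this does not settle the problem.

\begin{example}
The polynomial map
\[\R^\infty\to\R^\infty,\quad (x_1,x_2,x_3,\ldots)\mapsto(x_1,\ x_2-x_1^2,\ x_3-x_2^2,\ \ldots)\]
is smooth and injective. Its differential at any point is the sum of the identity and a nilpotent operator of finite rank, hence is invertible. However, its image contains no vector $(t,0,0,\ldots)$ with $t\neq0$, because the only possible preimage $(t,t^2,t^4,\ldots)$ is not a finite sequence.
\hfill$\blacksquare$
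\end{example}

\section{Subalgebras arising from curves}
\label{section-4}

In this section we fix a subalgebra $\h\subset\g$ and assume that
\begin{equation}
\label{standing}
\mbox{$\g$ is thin or $\dim\h<\infty$.}
\end{equation}
Thus Remark \ref{R-thin} applies to smooth maps with values in $\h$.

\subsection{Tangential subalgebras}

\begin{definition}
An \emph{$\h$-curve} is a smooth map $\gamma:I\to G$, defined on an open interval containing $0$, such that $\gamma(0)=1$ and $\delta\gamma(I)\subset\h$. Its \emph{velocity} is $\delta\gamma(0)$. We denote by $\h^\tau\subset\h$ the set of velocities of all $\h$-curves, and we call $\h$ \emph{tangential} if $\h^\tau=\h$.
\hfill$\blacksquare$
\end{definition}

\begin{lemma}
\label{L-curves}
{\rm (a)} If $\gamma:I\to G$ is an $\h$-curve, then $\Ad(\gamma(t))\h=\h$ and $\delta\gamma(t)\in\h^\tau$ for all $t\in I$.

{\rm (b)} The set $\h^\tau$ is a subalgebra of $\h$.
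\end{lemma}

\begin{proof}
(a) The vector $\delta\gamma(t)$ is the velocity of the $\h$-curve $u\mapsto\gamma(t)^{-1}\gamma(t+u)$. This curve passes through $\gamma(t)^{-1}$. Therefore it remains only to prove that $\Ad(\gamma(t)^{-1})\h\subset\h$ for all $\h$-curves $\gamma$ and all $t$. Fix $x\in\h$, and put $\xi=\delta\gamma$ and $w(t)=\Ad(\gamma(t)^{-1})x$. By (\ref{dAd}),
\begin{equation}
\label{linear}
w'(t)=-[\xi(t),w(t)],\qquad w(0)=x.
\end{equation}

Assume first that $\dim\h<\infty$. The linear equation (\ref{linear}) then has a solution $w_1:I\to\h$. By (\ref{dAd}), the curve $\Ad(\gamma)w_1$ is constant, and so $w=w_1$.

Assume now that $\g$ is thin. Let $J\subset I$ be a compact interval containing $0$. The sets $w(J)$ and $\xi(J)$ span finite-dimensional spaces. Let $\bar w$ be the image of $w|_J$ in the vector space $\g/\h$, let $W$ be the span of $\bar w(J)$, and choose a linear projection $\pi:\g/\h\to W$. If $\rho$ denotes the adjoint action of $\h$ on $\g/\h$, then (\ref{linear}) gives
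\[\bar w'(t)=-\pi\rho(\xi(t))\,\bar w(t),\qquad \bar w(0)=0.\]
This is a linear equation with smooth coefficients in the finite-dimensional space $W$. Hence $\bar w=0$, that is, $w(J)\subset\h$.

(b) Let $\gamma,\eta$ be $\h$-curves with velocities $x,y$. For $c\in\R$, the curve $t\mapsto\gamma(ct)$ is an $\h$-curve with velocity $cx$. By (a) and (\ref{product}), the product $\gamma\eta$ is an $\h$-curve with velocity $x+y$. Thus $\h^\tau$ is a linear subspace.

For fixed $t$, the curve $u\mapsto\gamma(t)\eta(u)\gamma(t)^{-1}$ has logarithmic derivative $\Ad(\gamma(t))\delta\eta$, so it is an $\h$-curve by (a). Consequently $\Ad(\gamma(t))y\in\h^\tau$ for all $t$. Differentiating at $t=0$, we obtain $[x,y]\in\h^\tau$ from (\ref{dAd}) and Remark \ref{R-thin}.
\end{proof}

In the thin case, tangential subalgebras are plentiful.

\begin{lemma}
\label{L-many}
If $\g$ is thin, then every finite subset of $\g$ is contained in a finitely generated tangential subalgebra.
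\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_r\in\g$. Using a chart, choose smooth curves $\gamma_i:(-2c,2c)\to G$ with $\gamma_i(0)=1$ and $\delta\gamma_i(0)=x_i$. The compact set $\bigcup_i\delta\gamma_i([-c,c])$ spans a finite-dimensional space. Hence the subalgebra $\fk$ generated by $\bigcup_i\delta\gamma_i((-c,c))$ is finitely generated, and it contains $x_1,\ldots,x_r$. The restrictions of the $\gamma_i$ to $(-c,c)$ are $\fk$-curves. By Lemma \ref{L-curves}, $\fk^\tau$ is a subalgebra which contains the generators of $\fk$. Therefore $\fk^\tau=\fk$.
\end{proof}

\begin{lemma}
\label{L-family}
Assume that $\h$ is tangential, and let $V\subset\h$ be a finite-dimensional subspace. There are an open ball $B\subset V$ centred at $0$ and a smooth map $s:B\to G$ such that
\begin{itemize}
\item $s(0)=1$ and $\Ad(s(q))\h=\h$ for all $q\in B$;
\item $\delta s$ takes values in $\h$, and $(\delta s)_0$ is the inclusion $V\subset\h$.
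\end{itemize}
\end{lemma}

\begin{proof}
Choose $\h$-curves $\gamma_1,\ldots,\gamma_r$ whose velocities $v_1,\ldots,v_r$ form a basis of $V$, and set $s(\sum_it_iv_i)=\gamma_1(t_1)\cdots\gamma_r(t_r)$. The stated properties follow from (\ref{product}) and Lemma \ref{L-curves}\,(a).
\end{proof}

\subsection{Integration of finite-dimensional subalgebras}

The next statement holds for an arbitrary model space.

\begin{proposition}
\label{P-integrate}
Let $\h\subset\g$ be a finite-dimensional subalgebra, and let $H$ be the connected, simply connected Lie group with Lie algebra $\h$. Then $\h$ is tangential if and only if the inclusion $\h\subset\g$ is induced by a smooth homomorphism $\iota:H\to G$.
\end{proposition}

\begin{proof}
If $\iota$ exists, then $t\mapsto\iota(\exp_Htx)$ is an $\h$-curve with velocity $x$, for every $x\in\h$.

Conversely, let $\h$ be tangential, and take $s:B\to G$ as in Lemma \ref{L-family} with $V=\h$. Lemma \ref{L-factor}\,(a) provides $\sigma:B\to H$ with $\sigma(0)=1$ and $\delta\sigma=\delta s$. The differential of $\sigma$ at $0$ is the identity of $\h$. By the finite-dimensional inverse function theorem, we can shrink $B$ so that $\sigma$ is a diffeomorphism onto an open neighbourhood $N$ of $1$ in $H$. Put
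\[\iota_0=s\circ\sigma^{-1}:N\to G.\]
Then $\delta\iota_0=(\sigma^{-1})^*\delta\sigma$ is the left invariant Maurer--Cartan form of $H$.

Choose a connected open neighbourhood $N_1$ of $1$ with $N_1N_1\subset N$. For $a\in N_1$, the maps $b\mapsto\iota_0(ab)$ and $b\mapsto\iota_0(a)\iota_0(b)$ on $N_1$ have the same logarithmic derivative and the same value at $b=1$. They coincide by uniqueness. Thus $\iota_0$ is a local homomorphism. As $H$ is simply connected, the monodromy principle gives a homomorphism $\iota:H\to G$ which agrees with $\iota_0$ near $1$. It is smooth near $1$, hence everywhere, and it induces the inclusion $\h\subset\g$.
\end{proof}

In particular, one solution of a time-dependent equation can produce many one-parameter subgroups.

\begin{corollary}
Let $G$ be any Lie group, and let $\gamma$ be a smooth curve in $G$, defined on an open interval. If the values of $\delta\gamma$ generate a finite-dimensional subalgebra $\h$, then every element of $\h$ is the velocity of a smooth one-parameter subgroup of $G$.
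\end{corollary}

\begin{proof}
After translations in $\R$ and in $G$, the curve $\gamma$ is an $\h$-curve. By Lemma \ref{L-curves}, $\h$ is tangential, and Proposition \ref{P-integrate} applies.
\end{proof}

\section{Taylor coefficients of solutions}
\label{section-5}

We now look for obstructions to solving the equation $\delta\gamma=\xi$. Let $V\subset\g$ be a finite-dimensional subspace, and let $T(V)$ be its tensor algebra.

\subsection{The formal solution}

For a sequence $a=(a_1,a_2,\ldots)$ in $V$, the equation
\begin{equation}
\label{formal}
S'(t)=S(t)\otimes\sum_{n\geq1}a_nt^{n-1},\qquad S(0)=1,
\end{equation}
has a unique solution $S(t)=\sum_{k\geq0}S_k(a)t^k$ in $T(V)[[t]]$. The recursion $kS_k=\sum_{n=1}^kS_{k-n}\otimes a_n$ yields, for $k\geq1$,
\begin{equation}
\label{Sk}
S_k(a)=\sum_{m\geq1}\ \sum_{n_1+\cdots+n_m=k}\frac{a_{n_1}\otimes\cdots\otimes a_{n_m}}{n_1(n_1+n_2)\cdots(n_1+\cdots+n_m)}.
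\end{equation}
The following lemma is a form of the well-known linear independence of Chen's iterated integrals \cite{Chen}. We include a short proof.

\begin{lemma}
\label{L-span}
The elements $S_k(a)$, for all $k\geq0$ and all sequences $a$, span $T(V)$.
\end{lemma}

\begin{proof}
Let $u$ be a linear form on $T(V)$ which vanishes on all $S_k(a)$. Then $u(1)=0$. Fix $v_1,\ldots,v_m\in V$ and an integer $N\geq2$. Put $n_i=N^i$ and $k=n_1+\cdots+n_m$. Take $a_{n_i}=\lambda_iv_i$ with $\lambda_i\in\R$, and let the other terms of $a$ be zero. The coefficient of $\lambda_1\cdots\lambda_m$ in $u(S_k(a))$ vanishes. After multiplication by $n_1\cdots n_m$, this reads
\[\sum_{\omega\in\mathfrak{S}_m}u(v_{\omega(1)}\otimes\cdots\otimes v_{\omega(m)})\prod_{j=1}^m\frac{n_j}{n_{\omega(1)}+\cdots+n_{\omega(j)}}=0.\]
As $N\to\infty$, the $j$-th factor of the product tends to $1$ if $\omega$ preserves $\{1,\ldots,j\}$, and to $0$ otherwise. Only the identity permutation contributes in the limit, whence $u(v_1\otimes\cdots\otimes v_m)=0$. Thus $u=0$.
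\end{proof}

\subsection{Generic curves}

\begin{proposition}
\label{P-generic}
Assume that $\g$ is thin and that $V$ generates an infinite-dimensional subalgebra of $\g$. Let $\Sigma$ be the set of all $\xi\in C^\infty([0,1],V)$ such that the equation $\delta\gamma=\xi$ has a smooth solution on some nonempty open subinterval of $(0,1)$. Then $\Sigma$ is meagre in the Fr\'echet space $C^\infty([0,1],V)$. In particular, $G$ is not semiregular.
\end{proposition}

\begin{proof}
Let $\varphi$ be a $\g$-valued chart around $1$ with $\varphi(1)=0$ and $d\varphi(1)=\mathrm{id}$. The elements of $V$ act as left invariant vector fields on smooth $\g$-valued functions defined near $1$. This action extends to $T(V)$, and we obtain a linear map
\[\varepsilon:T(V)\to\g,\quad P\mapsto(P\varphi)(1).\]
It sends an iterated commutator of elements of $V$ to the corresponding iterated bracket in $\g$. Hence its image has infinite dimension. This image is the union of the finite-dimensional spaces $E_n=\varepsilon(\bigoplus_{m\leq n}V^{\otimes m})$.

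For $\xi\in C^\infty([0,1],V)$ and $t_0\in(0,1)$, let $a(\xi,t_0)$ be the sequence with terms $a_n=\xi^{(n-1)}(t_0)/(n-1)!$.

\medskip
\noindent{\it Claim.} If $\gamma(t_0)=1$ and $\delta\gamma=\xi$ near $t_0$, then the $k$-th Taylor coefficient of $\varphi\circ\gamma$ at $t_0$ equals $\varepsilon\big(S_k(a(\xi,t_0))\big)$.

Define $P_0=1$ and $P_{k+1}(t)=P_k'(t)+\xi(t)\otimes P_k(t)$. Each $P_k$ is a smooth curve in a finite-dimensional subspace of $T(V)$. Since $\frac{d}{dt}f(\gamma(t))=(\xi(t)f)(\gamma(t))$ for any smooth function $f$, induction on $k$ gives
\[(\varphi\circ\gamma)^{(k)}(t)=(P_k(t)\varphi)(\gamma(t)).\]
The same induction, applied to (\ref{formal}) with $a=a(\xi,t_0)$, gives $S^{(k)}(t)=S(t)\otimes P_k(t_0+t)$ as formal power series. Thus $P_k(t_0)=k!\,S_k(a)$, and the claim follows.
\medskip

For $t_0\in(0,1)$ and $n\geq1$, consider the set
\[Z(t_0,n)=\big\{\xi\in C^\infty([0,1],V):\ \varepsilon\big(S_k(a(\xi,t_0))\big)\in E_n\mbox{ for all }k\big\}.\]
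Let $\xi\in\Sigma$, and let $\gamma$ be a solution on an open interval. Choose a rational point $t_0$ in this interval. After a left translation, we have $\gamma(t_0)=1$. By Remark \ref{R-thin}, the Taylor coefficients of $\varphi\circ\gamma$ at $t_0$ span a finite-dimensional space. By the claim, this space lies in the image of $\varepsilon$, hence in some $E_n$. So $\Sigma$ is covered by countably many of the sets $Z(t_0,n)$.

Finally, each $Z(t_0,n)$ is nowhere dense. Indeed, since $E_n\neq\varepsilon(T(V))$, Lemma \ref{L-span} provides $k$ and $a$ with $\varepsilon(S_k(a))\notin E_n$. Necessarily $k>n$. By (\ref{Sk}), the map
\[C^\infty([0,1],V)\to E_k/E_n,\quad \xi\mapsto\varepsilon\big(S_k(a(\xi,t_0))\big)+E_n,\]
is a continuous polynomial. It is nonzero, because the first $k$ terms of $a(\xi,t_0)$ can be prescribed arbitrarily. Its zero set is therefore closed with empty interior, and it contains $Z(t_0,n)$. Hence $\Sigma$ is meagre, and the last assertion follows from Baire's theorem.
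\end{proof}

\section{Regular Lie groups as direct limits}
\label{section-6}

\subsection{The case of an arbitrary thin model space}

We first settle the existence of solutions, where the dimension of $\g$ plays no role.

\begin{theorem}
\label{T-semi}
A Lie group $G$ with thin model space is semiregular if and only if $\g$ is locally finite. In this case $G$ has an exponential function, and every finite-dimensional subalgebra of $\g$ is tangential.
\end{theorem}

\begin{proof}
If $\g$ is not locally finite, then $G$ is not semiregular by Proposition \ref{P-generic}.

Let $\g$ be locally finite. By Lemma \ref{L-many}, any finite-dimensional subspace $V\subset\g$ lies in a finite-dimensional tangential subalgebra $\h$. Let $\iota:H\to G$ be given by Proposition \ref{P-integrate}. If $V$ is a subalgebra, the curves $t\mapsto\iota(\exp_Htx)$ for $x\in V$ show that $V$ is tangential.

Given $\xi\in C^\infty([0,1],\g)$, take for $V$ the span of $\xi([0,1])$. In the finite-dimensional group $H$ there is a smooth curve $\sigma:[0,1]\to H$ with $\sigma(0)=1$ and $\delta\sigma=\xi$. Then $\gamma=\iota\circ\sigma$ solves (\ref{ode}). Thus $G$ is semiregular, and so it has an exponential function.
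\end{proof}

\subsection{The case of \texorpdfstring{$\R^\infty$}{countable dimension}}

We can now prove our main result. The implication (i)$\Rightarrow$(iii) answers \cite[Problem VII.1]{Ne} and \cite[Problem 12.4.1]{GN}.

\begin{theorem}
\label{T-main}
For a Lie group $G$ modelled on $\R^\infty$, the four assertions below are equivalent.
\begin{itemize}
\item[\rm (i)] The Lie algebra $\g$ is locally finite.
\item[\rm (ii)] There are connected finite-dimensional Lie groups $G_1\subset G_2\subset\cdots$ and an isomorphism of Lie groups $G^0\cong\varinjlim G_n$.
\item[\rm (iii)] The group $G$ is regular.
\item[\rm (iv)] The group $G$ is semiregular.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is contained in Proposition \ref{P-limit}, (iii)$\Rightarrow$(iv) holds by definition, and (iv)$\Rightarrow$(i) is part of Theorem \ref{T-semi}.

(i)$\Rightarrow$(ii): By Lemma \ref{L-many}, $\g$ is the union of a chain $\g_1\subset\g_2\subset\cdots$ of finite-dimensional tangential subalgebras. Let $H_n$ be the connected, simply connected Lie group with Lie algebra $\g_n$, and let $\iota_n:H_n\to G$ be given by Proposition \ref{P-integrate}. The kernel of $\iota_n$ is closed. It contains no nontrivial one-parameter subgroup, since the differential of $\iota_n$ is injective. Hence it is discrete, and $G_n:=H_n/\ker\iota_n$ is a connected Lie group with Lie algebra $\g_n$.

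The inclusion $\g_n\subset\g_{n+1}$ induces a homomorphism $H_n\to H_{n+1}$, whose composition with $\iota_{n+1}$ equals $\iota_n$ by uniqueness. It therefore descends to an injective smooth homomorphism $G_n\to G_{n+1}$. By Proposition \ref{P-limit}, the maps $\iota_n$ define an injective smooth homomorphism
\[\iota:K:=\varinjlim G_n\to G.\]
Let $\psi:U\to G$ be the inverse of a chart, where $U\subset\R^\infty$ is a convex open neighbourhood of $0$ and $\psi(0)=1$.

\medskip
\noindent{\it Claim.} We have $\psi(U)\subset\iota(K)$, and the map $\iota^{-1}\circ\psi:U\to K$ is smooth.

Fix $m$, and let $B$ be a convex open neighbourhood of $0$ in $\R^m$ whose closure is a compact subset of $U\cap\R^m$. As $\g$ is thin, the form $\delta(\psi|_B)$ takes values in a finite-dimensional subspace, hence in some $\g_n$. By Lemma \ref{L-factor}, $\psi|_B=\iota\circ\sigma$ for a smooth map $\sigma:B\to G_n$. The sets $B$ cover $U\cap\R^m$. Thus $\iota^{-1}\circ\psi$ is defined and smooth on $U\cap\R^m$ for every $m$, and the claim follows from Lemma \ref{L-smooth}.
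\medskip

By the claim, the subgroup $\iota(K)$ is open in $G$. It is also connected, so $\iota(K)=G^0$. The homomorphism $\iota^{-1}:G^0\to K$ is smooth on $\psi(U)$, hence everywhere. Therefore $\iota$ is an isomorphism of Lie groups from $K$ onto $G^0$.
\end{proof}

The existence of an exponential function cannot be added to the list in Theorem \ref{T-main}.

\begin{example}
\label{E-nil}
Let $A$ be a finitely generated complex nil algebra of infinite dimension, as constructed by E.~Golod \cite{Go}, with the finest locally convex topology. Groups of the form $1+A$ are the Lie groups used in \cite{HS} to answer Milnor's question. They have an exponential function, since the exponential series of each element of $A$ is a finite sum.

The Lie algebra $A$ is not locally finite. Otherwise, a finite set of generators of the associative algebra $A$ would lie in a Lie subalgebra with a finite basis $b_1,\ldots,b_r$. The ordered monomials in the nilpotent elements $b_i$ would then span $A$, forcing $\dim A<\infty$. So Theorem \ref{T-main} recovers the non-regularity of $1+A$.
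\hfill$\blacksquare$
\end{example}

\subsection{Application to Lie's second theorem}

\begin{corollary}
\label{C-LieII}
Let $G$ be a Lie group modelled on $\R^\infty$, with locally finite Lie algebra.

{\rm (a)} For every connected, simply connected Lie group $G'$, each continuous homomorphism $\Lie\,G'\to\g$ is induced by a unique smooth homomorphism $G'\to G$.

{\rm (b)} If $G$ is connected and simply connected, then it is determined up to isomorphism, among such groups, by the abstract Lie algebra $\g$.
\end{corollary}

\begin{proof}
Assertion (a) holds for every regular Lie group $G$ by a theorem of Milnor (\cite{Mi}, \cite[Theorem III.1.5]{Ne}), so it follows from Theorem \ref{T-main}. All linear maps on $\R^\infty$ are continuous, and we obtain (b) by applying (a) to an isomorphism of Lie algebras and to its inverse.
\end{proof}

\begin{example}
The group $\SL(\infty,\C)=\varinjlim\SL(n,\C)$ is simply connected and has trivial centre. Hence it is the only connected Lie group modelled on $\R^\infty$ with Lie algebra $\mathfrak{sl}(\infty,\C)$.

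Consider next $K=\varinjlim\SL(2^n,\C)$, formed with the embeddings $x\mapsto\mathrm{diag}(x,x)$. This group is also simply connected, and its centre consists of the scalar matrices whose order is a power of $2$. Every connected Lie group modelled on $\R^\infty$ with the same Lie algebra as $K$ is a quotient of $K$ by a group of such matrices.
\hfill$\blacksquare$
\end{example}

\section{The case of solvable and elementary Lie algebras}
\label{section-7}

Throughout this section, $G$ is a Lie group with thin model space. We show that, for a large class of Lie algebras $\g$, the mere existence of $G$ forces $\g$ to be locally finite.

\subsection{Subalgebras of finite codimension}

A subgroup of finite index in a finitely generated group is finitely generated. The analogous statement for Lie algebras is false.

\begin{example}
\label{E-metabelian}
Let $\fl=\R[z]\rtimes\R D$, where $\R[z]$ is an abelian ideal and $[D,p]=zp$. The solvable Lie algebra $\fl$ is generated by $D$ and $1$. Its ideal $\R[z]$ has codimension one and is not finitely generated.
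\hfill$\blacksquare$
\end{example}

For tangential subalgebras the statement becomes true. The proof uses a smooth version of the Kaloujnine--Krasner embedding into a wreath product, cf.\ \cite{PRS}.

\begin{proposition}
\label{P-Schreier}
Let $\h\subset\g$ be a tangential subalgebra, and let $\fk\subset\h$ be a subalgebra of finite codimension.

{\rm (a)} The subalgebra $\fk$ is tangential.

{\rm (b)} If $\h$ is finitely generated, then so is $\fk$.
\end{proposition}

\begin{proof}
Choose a decomposition of vector spaces $\h=C\oplus\fk$, and let $\pi:\h\to C$ be the projection along $\fk$.

(a) Let $v\in\fk$ be nonzero. Apply Lemma \ref{L-family} to $V=C\oplus\R v$, and put $\theta=\delta s$. The linear map $\pi\theta_q:V\to C$ depends smoothly on $q$ by Remark \ref{R-thin}. Its restriction to $C$ is the identity for $q=0$, hence is invertible for $q$ near $0$. The vector field
\[Y(q)=v-(\pi\theta_q|_C)^{-1}\pi\theta_q(v)\]
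satisfies $Y(0)=v$ and $\theta_q(Y(q))\in\fk$. If $q(t)$ is its integral curve in $V$ with $q(0)=0$, then $t\mapsto s(q(t))$ is a $\fk$-curve with velocity $v$.

(b) This time apply Lemma \ref{L-family} to $V=C$, and again put $\theta=\delta s$. Replace $B$ by a strictly smaller ball on which $\pi\theta_q$ is invertible. For $x\in\h$, the function $w_x(q)=\Ad(s(q)^{-1})x$ takes values in $\h$. It has a unique decomposition
\begin{equation}
\label{kappa}
w_x=\theta(X_x)+\kappa_x,
\end{equation}
where $X_x$ is a vector field on $B$ and $\kappa_x(B)\subset\fk$. Explicitly, $X_x(q)=(\pi\theta_q)^{-1}\pi w_x(q)$. Both $X_x$ and $\kappa_x$ are smooth and depend linearly on $x$. Since $w_x$ and $\theta$ are defined on a neighbourhood of the compact closure of $B$, the set $\kappa_x(B)$ spans a finite-dimensional space.

Let $x,y\in\h$, and write $X=X_x$, $Y=X_y$. By (\ref{dAd}) we have $Xw_y=-[\theta(X),w_y]$ and $Yw_x=-[\theta(Y),w_x]$. Together with (\ref{MC}), this gives
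\begin{align*}
X\kappa_y-Y\kappa_x&=-[\theta(X),w_y]-[w_x,\theta(Y)]+[\theta(X),\theta(Y)]-\theta([X,Y])\\
&=[\kappa_x,\kappa_y]-[w_x,w_y]-\theta([X,Y]).
\end{align*}
Here $[w_x,w_y]=w_{[x,y]}$, and the functions $X\kappa_y$, $Y\kappa_x$ take values in $\fk$ by Remark \ref{R-thin}. The uniqueness of the decomposition (\ref{kappa}) now yields
\begin{equation}
\label{cocycle}
\kappa_{[x,y]}=[\kappa_x,\kappa_y]-X\kappa_y+Y\kappa_x.
\end{equation}

Let $x_1,\ldots,x_r$ generate $\h$, and let $\fk_0\subset\fk$ be the subalgebra generated by $\bigcup_i\kappa_{x_i}(B)$. It is finitely generated. By (\ref{cocycle}) and Remark \ref{R-thin}, the elements $x\in\h$ with $\kappa_x(B)\subset\fk_0$ form a subalgebra. This subalgebra contains $x_1,\ldots,x_r$, so it equals $\h$. For $x\in\fk$ we have $X_x(0)=0$, and hence $x=\kappa_x(0)\in\fk_0$. Thus $\fk=\fk_0$.
\end{proof}

\subsection{Elementary Lie algebras}

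\begin{definition}
The class of \emph{elementary} Lie algebras is the smallest class which contains all finite-dimensional Lie algebras and is closed under isomorphisms, extensions and directed unions.
\hfill$\blacksquare$
\end{definition}

Locally finite Lie algebras, in particular abelian ones, are elementary. Hence so are all solvable and all locally solvable Lie algebras. The induction in the next proof is modelled on C.~Chou's argument that elementary amenable torsion groups are locally finite \cite{Chou}.

\begin{theorem}
\label{T-elementary}
Let $G$ be a Lie group with thin model space.

{\rm (a)} Every elementary quotient of $\g$ is locally finite.

{\rm (b)} Suppose that $\g$ has an elementary subalgebra of finite codimension, for instance that $\g$ is locally solvable. Then $\g$ is locally finite and $G$ is semiregular. If the model space is $\R^\infty$, then $G$ is regular.
\end{theorem}

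\begin{proof}
Let $\mathcal{C}$ be the class of Lie algebras $\fl$ with the following property: for every finitely generated tangential subalgebra $\h\subset\g$, every homomorphism $\alpha:\h\to\fl$ has finite-dimensional image. This class contains all finite-dimensional Lie algebras. It is closed under isomorphisms, and also under directed unions because $\alpha(\h)$ is finitely generated.

Let $\fn$ be an ideal of $\fl$ such that $\fn$ and $\fl/\fn$ belong to $\mathcal{C}$, and let $\alpha:\h\to\fl$ be as above. Since $\fl/\fn\in\mathcal{C}$, the subalgebra $\fk=\alpha^{-1}(\fn)$ has finite codimension in $\h$. By Proposition \ref{P-Schreier}, $\fk$ is finitely generated and tangential. Since $\fn\in\mathcal{C}$, the space $\alpha(\fk)$ is finite dimensional, and then so is $\alpha(\h)$. Thus $\mathcal{C}$ is closed under extensions, and it contains all elementary Lie algebras.

(a) Let $\alpha:\g\to\fl$ be a surjective homomorphism with $\fl$ elementary. By Lemma \ref{L-many}, each finite subset of $\fl$ lies in $\alpha(\h)$ for some finitely generated tangential $\h$. The subalgebra $\alpha(\h)$ is finite dimensional because $\fl\in\mathcal{C}$.

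(b) Let $\fl\subset\g$ be elementary of finite codimension, and let $\h\subset\g$ be finitely generated and tangential. By Proposition \ref{P-Schreier}, $\h\cap\fl$ is finitely generated and tangential, hence finite dimensional because $\fl\in\mathcal{C}$. Therefore $\dim\h<\infty$, and $\g$ is locally finite by Lemma \ref{L-many}. It remains to apply Theorems \ref{T-semi} and \ref{T-main}.
\end{proof}

\begin{corollary}
Let $\fl$ be a Lie algebra which has a finitely generated solvable quotient of infinite dimension. Then $\fl$ is not the Lie algebra of any Lie group with thin model space. This applies to the Lie algebra of Example \ref{E-metabelian} and to all free Lie algebras of rank at least two.
\end{corollary}

\begin{proof}
The quotient in question is elementary and not locally finite, so the first assertion follows from Theorem \ref{T-elementary}\,(a). A free Lie algebra of rank at least two maps onto the Lie algebra of Example \ref{E-metabelian}.
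\end{proof}

\section*{Outlook}

Two questions remain close to our results. For a thin model space other than $\R^\infty$ and a locally finite Lie algebra, Theorem \ref{T-semi} constructs the map $\evol$, but we have not proved that it is smooth. It would be interesting to decide this for spaces of uncountable dimension with the finest locally convex topology. Secondly, Theorem \ref{T-main} identifies the Lie algebras of the regular Lie groups modelled on $\R^\infty$, and one may ask which Lie algebras occur for the non-regular ones. Example \ref{E-nil} shows that there are such Lie algebras, while Proposition \ref{P-Schreier} and Theorem \ref{T-elementary} give necessary conditions.

\end{document}
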